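\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\thesubsection{\S\thesection-\alph{subsection}}
\def\Point#1{\refstepcounter{subsection}\vspace{2mm}\noindent\thesubsection. {\bf #1.}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\H{{\mathcal H}}
\def\B{{\mathbf B}}
\def\la{\lambda}
\def\La{\Lambda}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\Hom{\operatorname{Hom}}

\begin{document}
\title[Hecke-Clifford superalgebras and canonical bases]{Hecke-Clifford superalgebras, canonical bases and the range of Ariki's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all dominant weights for which the projective indecomposable modules of the cyclotomic Hecke-Clifford superalgebras give the canonical basis. As an application, the Leclerc-Thibon conjecture on spin decomposition numbers fails in degree $4p$ for every prime $p\geq5$.
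\end{abstract}
\maketitle

\section{Introduction}

In \cite{A}, Ariki proved a strong form of the conjecture of Lascoux, Leclerc and Thibon \cite{LLT}. The Grothendieck group of projective modules over a tower of complex cyclotomic Hecke algebras is a lattice in a highest weight module of type $A_\ell^{(1)}$, and the indecomposable projectives are its canonical basis.

Brundan and Kleshchev \cite{BK} found the twisted counterpart of the first assertion, for the cyclotomic Hecke-Clifford superalgebras $\H_n^\la$. They identified the Grothendieck group of projectives with a lattice in a highest weight module of type $A_{2\ell}^{(2)}$, or of type $B_\infty$ at a generic parameter, and the branching graph with its crystal. They left open the counterpart of the second assertion. Kang, Kashiwara, Tsuchioka and Oh \cite{KKT,KKO} later lifted the identification to the quantum group, again without identifying the basis.

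Agreement with the canonical basis was predicted by Leclerc and Thibon \cite[Conjecture 6.2]{LT} for spin representations of $S_n$ in characteristic $p>\sqrt n$, and by Leclerc \cite[Conjecture 52]{Le1} at a generic parameter. It cannot hold in general, since Tsuchioka found that the relevant canonical bases are not positive; his examples are reported in \cite{F,CKW,BD}. For ordinary quiver Hecke algebras of type $C$ there are counterexamples of Chung, Mathas and Speyer in the affine case, and a positive result in level one for $C_\infty$; see \cite{BMSS}. To our knowledge, the set of weights $\la$ for which Ariki's theorem holds for $\H_n^\la$ has not been determined. In this article we determine it.

Here are the precise statements. The ground field is algebraically closed of characteristic different from $2$. The defining parameter is a primitive $(2\ell+1)$th root of unity, or is not a root of unity, in which case $\ell=\infty$. We also allow the degenerate case, where the characteristic is $2\ell+1$, or $0$ if $\ell=\infty$. For a dominant weight $\la$, Theorem B of \cite{BK} identifies
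$$K(\la)^*=\bigoplus_{n\geq0}K(\operatorname{Proj}\H_n^\la)$$
with the lattice $U_\Z^-v_\la$. This lattice has a canonical basis, obtained from the quantum group at $q=1$. The {\em level} of $\la$ is $\langle h_0,\la\rangle+2\sum_{i>0}\langle h_i,\la\rangle$.

\vspace{2mm}\noindent{\bf Theorem A.} {\em If $\ell=\infty$ and $\la$ has level at most two, the classes of the projective indecomposable modules are the canonical basis of $K(\la)^*$. Each of them is a monomial in the divided powers $f_i^{(r)}$ applied to $v_\la$.}

\vspace{2mm}
This is the easy half of the classification. The main result is its converse.

\vspace{2mm}\noindent{\bf Theorem B.} {\em Let $\la\neq0$. If $\ell<\infty$, or if $\ell=\infty$ and $\la$ has level at least three, then for some $n$ there is a projective indecomposable $\H_n^\la$-module whose class is not a multiple of a canonical basis vector.}

\vspace{2mm}
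Thus the answer does not depend on the field. At a root of unity, Ariki's theorem fails for every non-zero weight, even over $\C$. In level one the failure occurs early:

\vspace{2mm}\noindent{\bf Theorem C.} {\em Let $2\leq\ell<\infty$ and $\la=\La_0$. Then one can take $n=4(2\ell+1)$ in Theorem B, with the module in the block of empty bar-core and bar-weight $4$. In particular, the Leclerc-Thibon conjecture \cite[Conjecture 6.2(i)]{LT} is false for every prime $p\geq5$.}

\vspace{2mm}
For $p=3$ that conjecture concerns only $n\leq8$, where it was checked against tables in \cite{LT}. So it holds if and only if $p=3$. Theorem C also shows that it cannot be rescued by taking $p$ large compared with the bar-weight. It does hold in bar-weight one \cite{F} and for RoCK blocks of abelian defect \cite{FKM}. We do not settle bar-weights two and three, and we give no formula for the irreducible characters outside the range of Theorem A.

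The proofs use no machine computation. In each case we exhibit a monomial which involves a certain canonical basis vector, but not the corresponding projective module. This method is modelled on examples of Kashiwara \cite{K2} and Williamson \cite{W}. The monomials of Section~\ref{roots} were suggested by Leclerc's imaginary vectors \cite{Le2}, and are analysed with the quadratic forms of Lusztig and Reineke \cite{Lu2,R}. The monomial of Section~\ref{three} was found by folding the $\mathfrak{sl}_3$ web of Khovanov and Kuperberg \cite{KK} along an axis of symmetry and applying skew Howe duality \cite{CKM}. No result about webs is needed in the proof.

\section{Quiver Hecke superalgebras}

\Point{Lie theoretic notation}\label{lie}
We label the Dynkin diagram by $I=\{0,1,\dots,\ell\}$ as in \cite{BK}. Thus $(\al_i,\al_i)=2d_i$, where $d_0=1$, $d_\ell=4$ if $\ell<\infty$, and $d_i=2$ otherwise. Put $q_i=q^{d_i}$ and $g_{ij}=-\langle h_i,\al_j\rangle$. A weight $\mu$ of level $k$ has {\em coordinates} $m_r$ defined by
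$$\langle h_0,\mu\rangle=2m_1,\qquad \langle h_r,\mu\rangle=m_{r+1}-m_r\ \ (0<r<\ell),\qquad \langle h_\ell,\mu\rangle=k/2-m_\ell .$$
The Weyl group $W$ acts on them by signed permutations and, if $\ell<\infty$, translations by $k\Z^\ell$. If $\ell=\infty$, the last equation is omitted, and the weights of the irreducible module $V(\la)$ satisfy $|m_r|\leq k/2$, with $m_r=k/2$ for $r\gg0$.

Let $U^-$ be the negative half of the quantum group over $\Q(q)$, with canonical basis $\B$. We give it Lusztig's form, with $(F_i,F_i)=(1-q_i^2)^{-1}$. On $V(\la)$ take the symmetric form for which $v_\la$ has norm one and $E_i,F_i$ are adjoint. Rescale it on the weight space $\la-\beta$ by $q^{d(\la-\beta)}$, where $d(\la-\beta)=(\la,\beta)-(\beta,\beta)/2$, and call the result $(\cdot,\cdot)$. For a vector $x$ of weight $\mu$ write $h_i(x)=\langle h_i,\mu\rangle$. We use the following facts from \cite{K1} and \cite[Chapters 14, 19]{Lu1}.
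\begin{itemize}
\item[(B1)] The non-zero vectors $Gv_\la$ $(G\in\B)$ form the canonical basis of $V(\la)$. Both canonical bases are bar-invariant bases of the $\Z[q,q^{-1}]$-forms, and satisfy $(G,G')\in\delta_{G,G'}+q\Z[[q]]$.
\item[(B2)] Each $F_i^rU^-$ is spanned by a subset of $\B$. Modulo $F_i^{r+1}U^-$, left multiplication by $F_i^{(r)}$ maps $\B\setminus F_iU^-$ bijectively to $(\B\cap F_i^rU^-)\setminus F_i^{r+1}U^-$. The same holds on the right.
\end{itemize}
By (B1), a bar-invariant integral vector $x$ with $(x,x)\in\Z[[q]]$ is a $\Z$-linear combination of canonical basis vectors.

\Point{The superalgebras}
Declare $0\in I$ odd and all other vertices even, and write $\bar\imath$ for the parity of $i$. The quiver Hecke superalgebra $R(n)$ of \cite{KKT} is generated by orthogonal idempotents $e(\nu)$ for words $\nu\in I^n$, {\em dots} $x_1,\dots,x_n$ and {\em crossings} $\tau_1,\dots,\tau_{n-1}$. The dots commute with the idempotents, and $\tau_ke(\nu)=e(s_k\nu)\tau_k$. If $(\nu_k,\nu_{k+1})=(i,j)$, then $x_ke(\nu)$ has degree $2d_i$ and parity $\bar\imath$, while $\tau_ke(\nu)$ has degree $-(\al_i,\al_j)$ and parity $\bar\imath\bar\jmath$. Generators on disjoint sets of strands supercommute, and
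\begin{align*}
(\tau_kx_{k+1}-(-1)^{\bar\imath\bar\jmath}x_k\tau_k)e(\nu)&=(x_{k+1}\tau_k-(-1)^{\bar\imath\bar\jmath}\tau_kx_k)e(\nu)=\delta_{ij}e(\nu),\\
\tau_k^2e(\nu)&=Q_{ij}(x_k,x_{k+1})e(\nu),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)&=\delta_{i,\nu_{k+2}}C_{ij}(x_k,x_{k+2})e(\nu).
\end{align*}
Here $Q_{ii}=0$, and $Q_{ij}$ is a non-zero scalar if $|i-j|>1$; in both cases $C_{ij}=0$. If $|i-j|=1$ then
$$Q_{ij}(u,v)=t_{ij}u^{g_{ij}}+t_{ji}v^{g_{ji}}$$
for non-zero scalars $t_{ij},t_{ji}$, and $C_{ij}(u,u')$ is homogeneous of degree $g_{ij}-1$. For $i\neq0$ it equals $t_{ij}(u'^{\,g_{ij}}-u^{g_{ij}})/(u'-u)$. The quotient of $R(n)$ by the elements $x_1^{\langle h_{\nu_1},\la\rangle}e(\nu)$ is denoted $R^\la(n)$.

Modules are $\Z$-graded. The {\em words} of a module $Y$ are the $\nu$ with $e(\nu)Y\neq0$. We write $\circ$ for the induction product and $*$ for an arbitrary part of a word. Duals are taken with the antiautomorphism fixing the generators.

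\Point{Categorification}
Statements (K1)--(K3) are from \cite{KKT,KKO}.
\begin{itemize}
\item[(K1)] The elements $\tau_wx_1^{a_1}\cdots x_n^{a_n}e(\nu)$ form a basis of $R(n)$. Symmetric polynomials in the dots of one colour (in their squares, for colour $0$) are central. Every simple module has a self-dual shift, which we always choose. The unique simple module $L(i^n)$ with word $i^n$ has graded dimension $[n]_i!$.
\item[(K2)] Let $D$ be simple, and let $\eps$ be maximal such that $D$ has a word ending in $i^\eps$. Then $e(*,i^\eps)D\cong N\boxtimes L(i^\eps)$ with $N$ simple. The same holds at the beginning of words.
\item[(K3)] The Grothendieck groups of projective modules over the $R(n)$ and the $R^\la(n)$ are the integral forms of $U^-$ and $V(\la)$. The operators $E_i,F_i$ on $V(\la)$ come from exact functors preserving projectives. For self-dual projectives, $\dim_q\Hom(P,P')=([P],[P'])$. A finite dimensional module $Y$ defines a linear form on $U^-$ by
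$$\chi_Y(F_{\nu_n}\cdots F_{\nu_1})=\dim_qe(\nu)Y .$$
The $\chi_D$ for simple $D$ are dual to the classes $[P_D]$ of the projective covers, and $D$ is an $R^\la$-module if and only if $\chi_D$ factors through $V(\la)$. If $Y$ is an $R^\la(n)$-module of weight $\mu$ and $F_iY=R^\la(n+1)e(*,i)\otimes_{R^\la(n)}Y$, then
\begin{equation}\label{ind}
\chi_{F_iY}(x)=q_i^{\langle h_i,\mu\rangle-1}\chi_Y(E_ix).
\end{equation}
\item[(K4)] By \cite[Theorems 3.13, 4.4, 5.4]{KKT}, the simple $R(n)$-modules $D$ correspond bijectively to the irreducible integral modules $L$ of the affine Hecke-Clifford superalgebra. The coefficient of $\nu$ in the formal character of $L$ is $\dim e(\nu)D$.
\end{itemize}
By (K4), the basis of projective indecomposables of $K(\la)^*$ is the specialization at $q=1$ of the basis $\{[P_D]\}$ of $V(\la)$. Also, the automorphism $\sigma$ of \cite{BK} shows that reversing all words of a simple module gives the words of a simple module. Finally,
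\begin{equation}\label{nil}
x_1^n=x_n^n=0\quad\text{on }L(i^n).
\end{equation}
Indeed, each of these dots supercommutes with the subalgebra on the other $n-1$ strands, and the multiplicity space of $L(i^{n-1})$ has graded dimension $[n]_i$.

\Point{Transfer to other weights}
Call a simple module $D$ {\em canonical} if $\chi_D$ is proportional, at $q=1$, to an element of the basis dual to $\B$. To prove Theorem B for $\la$, it suffices to find a simple $R^\la$-module which is not canonical. For $\mu\in W\la$ let $v_\mu\in V(\la)$ be the extremal vector of weight $\mu$.

\begin{Lemma}\label{transfer}
Let $D$ be a simple module which is not canonical, and let $\mu\in W\la$. Then no simple $R^\la$-module $\tilde D$ with $\chi_{\tilde D}([P_D]v_\mu)\neq0$ is canonical. In particular, Theorem B holds for $\la$ if $[P_D]v_\mu\neq0$.
\end{Lemma}

\begin{proof}
Write $v_\mu=F_{j_r}^{(k_r)}\cdots F_{j_1}^{(k_1)}v_\la$, where each $k_t$ is the largest exponent giving a non-zero vector. Put $\chi_0=\chi_{\tilde D}$ and $\chi_t(u)=\chi_{t-1}(uF_{j_t}^{(k_t)})$. These forms are non-zero, and $\chi_{t-1}$ vanishes on $U^-F_{j_t}^{k_t+1}$. So by (K2) each $\chi_t$ belongs to a simple module. As $\chi_r([P_D])\neq0$, we have $\chi_r=\chi_D$.

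Suppose $\chi_{t-1}$ is proportional at $q=1$ to the element $G^*$ dual to $G\in\B$. Let $\eps$ be maximal with $G\in U^-F_{j_t}^\eps$. By (B2), $G^*$ vanishes on $U^-F_{j_t}^{\eps+1}$, and $u\mapsto G^*(uF_{j_t}^{(\eps)})$ is again dual to an element of $\B$. Hence $\eps=k_t$, and $\chi_t$ is proportional at $q=1$ to this element. So if $\tilde D$ were canonical, $D$ would be too.
\end{proof}

\section{Levels one and two}

Theorem A is the specialization of the following.

\begin{Theorem}
Let $\ell=\infty$ and let $\la$ have level at most two. For each simple $R^\la$-module $D$, the class $[P_D]$ is a canonical basis vector of $V(\la)$, and is a monomial in divided powers applied to $v_\la$.
\end{Theorem}

\begin{proof}
By \ref{lie}, all weights of $V(\la)$ satisfy $|\langle h_i,\mu\rangle|\leq2$. We use induction on $n$, the case $n=0$ being trivial. Choose $i$ with $\eps>0$ in (K2), and let $\mu$ be the weight of the resulting module $N$. In the dual of $V(\la)$, the vector $\chi_N=E_i^{(\eps)}\chi_D$ is killed by $E_i$, so $\langle h_i,\mu\rangle\geq\eps\geq1$. Therefore $\mu+\al_i$ is not a weight.

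By induction $[P_N]$ is a canonical basis vector. By (B2) so is $F_i^{(\eps)}[P_N]$, because $F_i^{\eps+1}V(\la)$ is zero in this weight. Its norm lies in $1+q\Z[q]$, so it is the class of an indecomposable projective. As $\chi_D(F_i^{(\eps)}[P_N])=1$, this projective is $P_D$.
\end{proof}

\section{Roots of unity}\label{roots}

\Point{Two monomials}
Throughout this section $\ell<\infty$ and $i=\ell-1$. Let $J$ be the set of neighbours of $i$, so $J=\{1\}$ if $\ell=1$ and $J=\{\ell-2,\ell\}$ otherwise. Define integers $a,b,r_j$ by the table
$$\begin{array}{c|cccc|cc}
&a&b&r_\ell&r_{\ell-2}&g_{i\ell}&g_{i,\ell-2}\\\hline
\ell=1&5&3&2&&4&\\
\ell=2&3&2&1&2&2&1\\
\ell\geq3&2&2&1&1&2&1
\end{array}$$
With sums over $j\in J$, we have in all cases
\begin{equation}\label{ids}
\sum g_{ij}=b+1,\qquad \sum g_{ij}r_j=a+2b-3,\qquad d_jr_j=d_ig_{ij}(b-1).
\end{equation}
The $F_j$ $(j\in J)$ commute. Put
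$$P=F_i^{(b)}\Big(\prod_{j\in J}F_j^{(r_j+1)}\Big)F_i^{(a)},\qquad
M=F_i\Big(\prod_{j\in J}F_j\Big)F_i^{(b)}\Big(\prod_{j\in J}F_j^{(r_j)}\Big)F_i^{(a-1)}.$$

\begin{Lemma}\label{forms}
$(P,P)$ and $(M,P)$ lie in $1+q\Z[[q]]$, and $(M,M)\in\Z[[q]]$.
\end{Lemma}

\begin{proof}
Regard a factor $F_c^{(n)}$ as a block of $n$ points of colour $c$, the rightmost factor being the first block. Iterating the coproduct expresses the pairing of two monomials as a sum over diagrams (see \cite{Lu2,R}). A diagram joins the points of one monomial to those of the other by strands of constant colour, and records only the number of strands between each pair of blocks. It contributes an element of $q^{\deg}(1+q\Z[[q]])$, where $\deg$ is a sum over pairs of strands. A pair of colours $c,c'$ that is forced to cross adds $-(\al_c,\al_{c'})$. A pair of colour $c$ that shares a block at exactly one end adds $-d_c$.

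For $(P,P)$, let $u$ strands of colour $i$ leave the first block. By (\ref{ids}),
$$\deg=2d_iu\sum g_{ij}(r_j+1)-2d_iu(a+b-u)=2d_iu(2b-2+u).$$
This is positive unless $u=0$.

For $(M,P)$, let $u$ strands join the first block of $M$ to the last block of $P$. Let $f\in\{0,1\}$ strands join the last block of $M$ to the first block of $P$. Crossings of colour $i$ with colours in $J$ give $d_i\sum g_{ij}\big(r_j(1+2u)+b-1+2f\big)$. Pairs of colour $j$ give $-d_jr_j$, and pairs of colour $i$ give $-d_i\big(a+2b-3+2f+2u(a+b-2+f-u)\big)$. Altogether
$$\deg=2d_i\big(fb+u(u+b-1-f)\big),$$
which is positive unless $u=f=0$.

For $(M,M)$, let $u$ strands of colour $i$ leave the first block. Let $w\in\{0,1\}$ strands leave the last block of colour $i$, and $t_j\in\{0,1\}$ strands the last block of colour $j$. Let $\phi\leq2w$ strands join the first block on one side to the last block on the other. Put $s=u+w-\phi$; then $s\geq0$. The three kinds of contribution are now
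$$2d_i\sum g_{ij}\big((r_j-t_j)u+(1-t_j)w+t_j(b+\phi)\big),\quad -2d_jr_jt_j,\quad -2d_i\big(wb+u(a+b-1-s)\big).$$
By (\ref{ids}),
$$\frac{\deg}{2d_i}=w+u(s+b-2)-(s-1)\sum t_jg_{ij}.$$
This is non-negative if $s\leq1$. If $s\geq2$, then since $u\geq s-w$ it is at least
$$1+(s-1)(s+b-2)-(s-1)(b+1)=(s-2)^2.\qedhere$$
\end{proof}

\Point{A missing word}
Write $J^r$ for the word $(\ell-2)^{r_{\ell-2}}\ell^{r_\ell}$, define $J^{r+1}$ similarly, and write $J$ for the word $(\ell-2,\ell)$. The letter $\ell-2$ is omitted if $\ell=1$.

\begin{Lemma}\label{N}
There is a simple module $N$ with the word $J^{r+1}i^b$, with no word beginning with $i$, and with no word ending in a letter of $J$.
\end{Lemma}

\begin{proof}
In $V(b\La_i)$, the vector $x=F_i^{(b)}v_{b\La_i}$ has $h_j(x)=g_{ji}b\geq r_j+1$ for $j\in J$. So some simple $R^{b\La_i}$-module has the word $i^bJ^{r+1}$. All its words begin with $i$. If one ended in $i$, then
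$$\mu=b\La_i-(b-1)\al_i-\sum(r_j+1)\al_j$$
would be a weight. But $r_\ell+1=b$ and $\langle h_\ell,\mu\rangle=-b-1$, so $s_\ell\mu\not\leq b\La_i$. Now reverse the words.
\end{proof}

\begin{Lemma}\label{missing}
If $D$ is a simple quotient of $L(i^a)\circ N$, then $\chi_D(P)\neq0$ and $\chi_D(M)=0$.
\end{Lemma}

\begin{proof}
The first assertion is clear. For the second we must show that $e(\nu)D=0$, where $\nu=i^{a-1}J^ri^bJi$. Put $\omega=J^ri^{b-1}Ji$ and
$$\Omega=e(i^a\omega)D=L(i^a)\boxtimes e(\omega)N.$$
Let $p$ be the position in $\nu$ of the first letter of the middle block $i^b$. Put $\psi=\tau_{p-1}\cdots\tau_a$, which maps $\Omega$ to $e(\nu)D$, and $\psi^\dagger=\tau_a\cdots\tau_{p-1}$.

{\em Step 1: relations on $\Omega$.} Let $x=x_a$. Let $z$ and $z'$ be the first and last dots of colour $i$ in $\omega$, and let $y_{j,1},\dots,y_{j,r_j+1}$ be the dots of colour $j$, in order. The module $N$ is a quotient of a product of modules $L(j^{r_j+1})$ and $L(i^b)$. So $e(\omega)N$ is the image of their outer tensor product under crossings of distinct colours, and (\ref{nil}) gives
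\begin{equation}\label{r1}
x^a=z^b=z'^{\,b}=0 .
\end{equation}
By (K1), symmetric polynomials without constant term in the dots of one colour of $\omega$ (in their squares, for colour $0$) act as zero. Finally,
\begin{equation}\label{r2}
Q_{ij}(z',y_{j,r_j+1})=0\qquad(j\in J).
\end{equation}
For $j=\ell$, this holds because crossing the last two strands of $\omega$ produces a word ending in $j$. For $j=\ell-2$, first apply the invertible crossing of the last two letters from $J$.

{\em Step 2: $\psi^\dagger\tau_p\psi$ kills $\Omega$.} Let $j_1,\dots,j_k$ be the letters of $J^r$, with dots $y_1,\dots,y_k$. Crossings of $i$ with a letter of $J$ are even. The braid and quadratic relations therefore give, by induction on $k$, the following identity on $\Omega$:
$$\psi^\dagger\tau_p\psi=\theta^\dagger\tau_a\theta-\sum_{t=1}^kC_{ij_t}(x,z)\prod_{s<t}Q_{ij_s}(x,y_s)\prod_{s>t}Q_{ij_s}(z,y_s).$$
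Here $\theta=\tau_{a+1}\cdots\tau_p$ and $\theta^\dagger=\tau_p\cdots\tau_{a+1}$. No word of $D$ begins with $i^{a+1}$, so $\theta\Omega=0$. It remains to show that the sum is zero.

If $\ell=1$, the sum is $C_{01}(x,z)\big(t_{01}(x^4+z^4)+t_{10}(y_1+y_2)\big)$. Now $y_1+y_2=-y_{1,3}$, which by (\ref{r2}) is a multiple of $z'^{\,4}=0$. What remains is homogeneous of degree $7$ in $x,z$, and vanishes since $x^5=z^3=0$.

If $\ell\geq2$, then $z'=-z$ and $z^2=0$. By (\ref{r2}), $y_{\ell,2}=0$, and hence $y_{\ell,1}=0$. Thus $Q_{i\ell}(z,y_k)=0$, and only the term $t=k$ survives. With $j=\ell-2$, it equals
$$t_{i\ell}(x+z)\prod_{s\leq r_j}Q_{ij}(x,y_{j,s}).$$
By (\ref{r2}), $Q_{ij}(x,y_{j,r_j+1})=t_{ij}(x-z')=t_{ij}(x+z)$. So our term is a multiple of
$$\prod_{s\leq r_j+1}Q_{ij}(x,y_{j,s})=(t_{ij}x)^{r_j+1}.$$
This is zero by (\ref{r1}), as $r_j+1=a$.

{\em Step 3.} Let $\mathcal N$ be the algebra generated by the dots and crossings of the middle block of $\nu$. Let $\mathcal A$ be the subalgebra obtained by omitting $\tau_p$ from the generators. The basis theorem gives $\mathcal N=\mathcal A+\mathcal A\tau_p\mathcal A$, and $1=\tau_px_{p+1}\pm x_p\tau_p$, so $\mathcal N=\mathcal A\tau_p\mathcal A$. The generators of $\mathcal A$ pass through $\psi$ and $\psi^\dagger$, up to sign, and become operators preserving $\Omega$. By Step 2, $\psi^\dagger\mathcal N\psi\,\Omega=0$.

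Consider a shuffle of $i^a$ and a word of $N$ which equals $\nu$. By Lemma~\ref{N}, the first $a-1$ letters come from $i^a$, and the remaining letter of $i^a$ cannot be last. So it lies in the middle block, and $e(\nu)D=\mathcal N\psi\,\Omega$. Since $D$ is self-dual, the transpose of this statement says that no non-zero vector of $e(\nu)D$ is killed by $\psi^\dagger\mathcal N$. Hence $e(\nu)D=0$.
\end{proof}

\begin{Proposition}\label{bad}
The module $D$ is not canonical, and $[P_D]=P$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{forms}, $P$ is the class of an indecomposable projective, which must be $P_D$. The same lemma shows that $P=\pm G$ for some $G\in\B$, that $M$ is a $\Z$-linear combination of elements of $\B$, and that $G$ has coefficient $\pm1$ in $M$. If $D$ were canonical, then $\chi_D$ would be proportional to $G^*$ at $q=1$, since $\chi_D(P)=1$. This contradicts $\chi_D(M)=0$.
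\end{proof}

\Point{Choice of the extremal weight}

\begin{Lemma}\label{extremal}
For every fundamental weight $\La$ there is $\mu\in W\La$ with $Pv_\mu\neq0$.
\end{Lemma}

\begin{proof}
We use three facts about a weight vector $x\neq0$, with $h=h_j(x)$. First, $F_j^{(r)}x\neq0$ for $r\leq h$. Second, $E_jx\neq0$ if $h<0$. Third, $F_j^{(h+1)}x\neq0$ if $h\geq0$ and $E_jx\neq0$.

If $\ell\geq3$, translate the coordinates of $\La$ so that $m_{\ell-2}\leq m_{\ell-1}\leq m_\ell-2$ and $m_\ell\leq k/2$. Then $\langle h_i,\mu\rangle\geq2$ and $\langle h_j,\mu\rangle\geq0$ for $j\in J$, and the first fact applies to each factor of $P$. For $\La_0$ we take $m_{\ell-2}=m_{\ell-1}=-\frac32$ and all other coordinates $\frac12$.

For $\ell\leq2$ we specify $\mu$ by its values on $h_0,\dots,h_\ell$:
$$\begin{array}{c|ccc}
&\La_0&\La_1&\La_2\\\hline
\ell=1&(5,-2)&(8,-3)&\\
\ell=2&(-3,3,-1)&(-2,3,-1)&(-4,4,-1)
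\end{array}$$
These lie in the required orbits by \ref{lie}. The first fact applies to each factor of $P$, with two exceptions.

For $\ell=2$ and $\La_2$, we apply $F_0^{(3)}$ to $x=F_1^{(3)}v_\mu$, which has $h_0(x)=2$. Here $E_0x=F_1^{(3)}E_0v_\mu$ is non-zero, since $E_0v_\mu\neq0$ and $h_1(E_0v_\mu)=3$.

For $\ell=1$ and $\La_1$, we apply $F_1^{(3)}$ to $x=F_0^{(5)}v_\mu$, which has $h_1(x)=2$. Write $v_\mu=F_1^{(3)}v'$ with $v'$ extremal of weight $(-4,3)$. Then $E_1x=F_0^{(5)}y$, where $y=F_1^{(2)}v'$ and $h_0(y)=4$. Finally $E_0y=F_1^{(2)}E_0v'$ is non-zero, since $E_0v'\neq0$ and $h_1(E_0v')=2$. So $E_1x\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem B for $\ell<\infty$]
Choose a fundamental weight $\La$ with $\la-\La$ dominant. By Proposition~\ref{bad} and Lemmas~\ref{extremal} and \ref{transfer}, some simple $R^\La$-module is not canonical. It is also an $R^\la$-module.
\end{proof}

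\section{Level three}\label{three}

\Point{Sizes}
Now let $\ell=\infty$ and $V=V(3\La_0)$. We describe a weight of $V$ by its {\em labels} $a_r=\frac32-m_r\in\{0,1,2,3\}$, and list only the first few. Thus $h_0=3-2a_1$ and $h_r=a_r-a_{r+1}$. The operator $F_0$ increases $a_1$ by one, and for $r>0$ the operator $F_r$ moves one unit from $a_r$ to $a_{r+1}$.

The {\em size} $\|x\|$ of a weight vector is the least integer $s$ such that the coefficients of $q^sx$ in the canonical basis are regular at $q=0$; set $\|0\|=-\infty$. By (B1), the order of $(x,x)$ at $q=0$ is $-2\|x\|$. We have $\|x+y\|\leq\max(\|x\|,\|y\|)$, with equality if the sizes differ or if $(x,y)=0$.

If $x$ is the class of a self-dual projective and $D$ is simple, then
\begin{equation}\label{bound}
\chi_D(x)\text{ has all its terms in degrees between $-\|x\|$ and $\|x\|$.}
\end{equation}
Indeed, $\chi_D(x)$ is the graded multiplicity of $P_D$, and it is bar-invariant. So a term $q^s$ gives an endomorphism of degree $-2s$.

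\begin{Lemma}\label{rules}
Let $x\in V$ be a weight vector and $h=h_i(x)$.
\begin{itemize}
\item[(S1)] If $E_ix=0$ and $0\leq r\leq h$, then $\|F_i^{(r)}x\|=\|x\|$.
\item[(S2)] If $h=0$, then $\|F_ix\|=\|E_ix\|$.
\item[(S3)] If $h=1$, then $\|F_ix\|=\max(\|x\|,\|E_ix\|-d_i)$ and $\|F_i^{(2)}x\|=\|E_ix\|\leq\|x\|+2d_i$.
\end{itemize}
The same holds with $E_i,F_i$ interchanged and $h$ replaced by $-h$.
\end{Lemma}

\begin{proof}
In (S1) the norm is multiplied by $q_i^{r(h-r)}\left[{h\atop r}\right]_i\in1+q\Z[q]$. All weights of $V$ have $|h_i|\leq3$. So for $h\in\{0,1\}$ there is an orthogonal decomposition $x=x'+F_ix''$ with $E_ix'=E_ix''=0$. If $h=0$, then $E_ix=[2]_ix''$ and $F_ix=[2]_iF_i^{(2)}x''$. If $h=1$, then
\begin{equation}\label{string}
E_ix=[3]_ix'',\qquad F_ix=F_ix'+[2]_iF_i^{(2)}x'',\qquad F_i^{(2)}x=[3]_iF_i^{(3)}x''.
\end{equation}
Now apply (S1). The last assertion is proved in the same way.
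\end{proof}

Call a step {\em free} if (S1) or its mirror image applies because of the labels. For $r>0$, this is so for powers of $F_r$ when $a_r=3$ or $a_{r+1}=0$, and for powers of $E_r$ when $a_r=0$ or $a_{r+1}=3$. It is so for powers of $E_0$ when $a_1=3$. In each case the new labels must lie in $\{0,1,2,3\}$.

\begin{Lemma}\label{zig}
If $x$ has labels $(2,0)$ or $(3,0)$, then $\|F_0F_1x\|=\|x\|$.
\end{Lemma}

\begin{proof}
Use (S3) and free steps. In the first case $\|F_0F_1x\|=\max(\|x\|,\|E_0x\|-1)$, and $\|E_0x\|\leq\|x\|+1$. In the second case $\|F_0F_1x\|=\|F_1E_0^{(2)}x\|=\|x\|$.
\end{proof}

\Point{The monomial}
Let $v$ be the extremal vector with labels $(3,3,0,0,\dots)$. Put $S=F_4^{(2)}F_3^{(2)}F_2^{(2)}$ and $\Phi=F_2F_1F_3F_2$. Define the following vectors, whose labels are shown alongside:
$$\begin{array}{llcll}
Z_0=F_5^{(2)}Sv&(3,1,0,0,0,2),&\quad&T=\Phi U&(1,1,1,1,2,2),\\
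Z=SF_1^{(2)}Z_0&(1,1,0,0,2,2),&&X=F_1F_0T&(1,2,1,1,2,2),\\
U=F_0F_1F_0Z&(2,2,0,0,2,2),&&M=F_0X&(2,2,1,1,2,2).
\end{array}$$
We compute sizes using Lemma~\ref{rules} and the relation
$$E_iF_i^{(r)}x=F_i^{(r)}E_ix+[h_i(x)-r+1]_iF_i^{(r-1)}x.$$

\begin{Lemma}\label{Z}
The vectors $Z$, $E_0Z$, $E_1Z$, $F_0Z$, $F_0E_1Z$, $F_0E_1E_0Z$ have size $0$.
\end{Lemma}

\begin{proof}
The operators $S$ and $F_5$ commute with $E_0,F_0,E_1$, and every use of them below consists of free steps. The vectors $E_1E_0v$, $E_0E_1E_0v$ and $E_1E_0^{(2)}v$ arise from $v$ by free steps. So $Z_0$, $E_1E_0Z_0$, $E_0E_1E_0Z_0$ and $E_1E_0^{(2)}Z_0$ have size $0$. By free steps again, so do
$$Z,\qquad E_1Z=SF_1Z_0,\qquad E_0E_1E_0Z=SF_1^{(2)}E_0E_1E_0Z_0 .$$
By (S3) and (S2),
\begin{align*}
\|E_0Z\|&=\|F_1^{(2)}E_0Z_0\|=\|E_1E_0Z_0\|=0,\\
\|F_0E_1Z\|&=\|F_0F_1Z_0\|=\|F_1E_0^{(2)}Z_0\|=\|E_1E_0^{(2)}Z_0\|=0 .
\end{align*}
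A free step gives $\|E_1E_0Z\|=0$. Now (S3) gives $\|F_0Z\|=\|F_0E_1E_0Z\|=0$.
\end{proof}

\begin{Lemma}\label{U}
We have $\|U\|=0$, $\|E_1U\|=1$ and $\|E_1E_0U\|\leq0$.
\end{Lemma}

\begin{proof}
Put $Z_1=E_0F_0Z=Z+F_0E_0Z$ and $U_0=F_1F_0Z$. By Lemma~\ref{Z}, $\|E_1Z_1\|\leq0$. By the same lemma and (S3), $\|U_0\|=0$. The vector $E_0U_0=F_1Z_1$ has size at most $0$ by (S2), so $\|U\|=0$ by (S3). Also $E_1U_0=F_0Z+F_1F_0E_1Z$ has size at most $0$, the last $F_1$ being free. Next,
$$E_1U=[2]_0F_0^{(2)}Z+F_0F_1(F_0E_1Z).$$
The first term has size $1+\|E_0Z\|=1$, and the second has size $0$ by Lemma~\ref{zig}. Finally $E_0U=U_0+F_0F_1Z_1$, so
$$E_1E_0U=E_1U_0+F_0F_1(E_1Z_1).$$
This has size at most $0$ by Lemma~\ref{zig}.
\end{proof}

\begin{Lemma}\label{T}
We have $\|F_1T\|=1$, $\|F_1F_0E_0T\|\leq0$ and $\|X\|=0$.
\end{Lemma}

\begin{proof}
For $x$ with labels $(a_1,a_2,0,0)$ and $a_2\geq1$, put $\hat x=F_3F_2x$, with labels $(a_1,a_2-1,0,1)$. This operation consists of free steps and commutes with $E_0,F_0,E_1$. The final $F_2$ in $\Phi$ is also free. Hence
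$$\|\Phi x\|=\|F_1\hat x\|,\qquad E_1\Phi x=\Phi E_1x+[a_1-a_2+1]_1F_2\hat x .$$
By Lemma~\ref{U}, (S3) and (S2),
$$\|T\|=\max(\|U\|,\|E_1U\|-2)=0,\qquad \|E_0T\|=\|\Phi E_0U\|=\|E_1E_0U\|\leq0 .$$
So $\|F_0T\|=0$. In $E_1T=\Phi E_1U+F_2\hat U$ the two terms have sizes $1$ and $0$, by free steps. Thus $\|F_1T\|=\|E_1T\|=1$.

Next,
$$E_1F_0T=F_2F_0F_1\widehat{E_1U}+F_2\widehat{F_0U}.$$
The first term has size $1$ by Lemma~\ref{zig}. The second has size $\|F_0U\|\leq2$ by (S3). Therefore $\|X\|=\max(\|F_0T\|,\|E_1F_0T\|-2)=0$.

Finally, $E_1E_0T=\Phi E_1E_0U$ has size $\|E_1E_0U\|\leq0$, by free steps. Similarly $E_0E_1E_0T$ has size $\|E_0E_1E_0U\|$, which is at most $1$ by (S3). By (S2) and (S3),
$$\|F_1F_0E_0T\|=\|F_0E_1E_0T\|=\max(\|E_1E_0T\|,\|E_0E_1E_0T\|-1)\leq0.\qedhere$$
\end{proof}

\Point{Comparison of the two bases}

\begin{Proposition}\label{can}
The vector $M$ has size $0$ and is a $\Z$-linear combination of canonical basis vectors. Some canonical basis vector lying in $F_0^2V$ has non-zero coefficient.
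\end{Proposition}

\begin{proof}
By Lemma~\ref{T}, $E_0X=F_1T+F_1F_0E_0T$ has size $1$. So $\|M\|=0$ by (S3), and the coefficients are integers by (B1). By (\ref{string}), the orthogonal projection of $M$ to $F_0^2V$ is
$$y=\frac{[2]_0}{[3]_0}F_0^{(2)}E_0X .$$
This has size $0$. So $(M,y)=(y,y)$ does not vanish at $q=0$. By (B2), $y$ is a combination of canonical basis vectors lying in $F_0^2V$. By (B1), one of them occurs in $M$.
\end{proof}

\begin{Proposition}\label{van}
Let $D$ be a simple $R^{3\La_0}$-module with a word ending in $0,0$. Then $\chi_D(M)=0$.
\end{Proposition}

\begin{proof}
We may assume that $D$ has the weight of $M$; let $n$ be the length of its words. Since $a_1=2$, no word ends in $0^3$. So $e(*,0,0)D=N\boxtimes L(0^2)$, where $N$ is simple and has no word ending in $0$. Regard
$$A=e(*,1,0,0)D,\qquad B=e(*,0,1,0)D$$
as $R^{3\La_0}(n-3)$-modules. The even element $\tau=\tau_{n-2}$ gives homomorphisms $A\to B$ and $B\to A$.

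For a module $Y$, let $Y_T$ be the space of homomorphisms to $Y$ from the projective module with class $T$. This is exact in $Y$ and has graded dimension $\chi_Y(T)$. In particular $B_T$ has graded dimension $\chi_D(M)$. By (\ref{bound}) it is concentrated in degree $0$.

{\em Step 1: $\tau^2=0$ on $A_T$.} On $A$ we have $\tau^2=t_{10}x_{n-2}+t_{01}x_{n-1}^2$, and $x_{n-1}^2=0$ by (\ref{nil}). The dot $x_{n-2}$ has degree $4$ and acts through $(e(*,1)N)_T$. This space has graded dimension $\chi_N(F_1T)$, so it lies in degrees $-1,0,1$ by Lemma~\ref{T} and (\ref{bound}). Hence $x_{n-2}$ acts as zero.

{\em Step 2: $\tau:A_T\to B_T$ is surjective.} Let $C=B/\tau A$. The module $D$ is a quotient of $N\circ L(0^2)$, and no word of $N$ ends in $0$. So $B$ is spanned by vectors $\tau_r\cdots\tau_{n-2}u$ with $r\leq n-2$ and $u\in e(*,0,0)D$. Those with $r=n-2$ lie in $\tau A$. Therefore $C$ is generated by the image of
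$$\tau_{n-3}\tau_{n-2}:\ Y=e(*,0,1,0,0)D\longrightarrow e(*,0)C .$$
This map has degree $0$. It is $R(n-4)$-linear up to the parity automorphism, which does not affect characters. So we may treat $C$ as a quotient of $F_0Y$. The weight of $Y$ has $a_1=0$, and (\ref{ind}) gives
$$\chi_{F_0Y}(T)=q^2\chi_Y(E_0T)=q^2[2]_0\,\chi_N(F_1F_0E_0T).$$
The last factor is a constant, by Lemma~\ref{T} and (\ref{bound}). Thus $C_T$ lies in degrees $1$ and $3$. It is also a quotient of $B_T$, so $C_T=0$.

{\em Step 3.} The modules $A$ and $B$ are self-dual, and the two maps $\tau$ are transposes of each other. So the kernel of $\tau:B\to A$ is dual to $C$, and has the same composition factors up to shift. Hence $\tau:B_T\to A_T$ is injective. The composite $A_T\twoheadrightarrow B_T\hookrightarrow A_T$ is zero by Step 1, so $B_T=0$.
\end{proof}

\begin{proof}[Proof of Theorem B for $\ell=\infty$]
Suppose that all simple $R^{3\La_0}$-modules of the weight of $M$ are canonical. At $q=1$ their characters are then, up to scalars, the basis dual to the canonical basis of this weight space. Let $G\in F_0^2V$ be as in Proposition~\ref{can}, and let $D$ be the corresponding module. Then $\chi_D(M)\neq0$ and $\chi_D(G)\neq0$. The latter shows that $D$ has a word ending in $0,0$, contradicting Proposition~\ref{van}.

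So some simple $R^{3\La_0}$-module $D$ is not canonical, and its words involve only the letters $0,\dots,5$. Now let $\la$ have level $k\geq3$. Permuting coordinates, choose $\mu\in W\la$ with $m_1=\dots=m_6=k/2$. For the subalgebra attached to the vertices $0,\dots,5$, the vector $v_\mu$ is a highest weight vector of weight $k\La_0$. Since $[P_D]v_{3\La_0}\neq0$ and $k\geq3$, we get $[P_D]v_\mu\neq0$. Apply Lemma~\ref{transfer}.
\end{proof}

\section{Projective representations of $S_n$}

Let $2\leq\ell<\infty$ and $h=2\ell+1$. The irreducible $\H_n^{\La_0}$-modules are labelled by restricted $h$-strict partitions of $n$, through the crystal described in \cite[\S9]{BK}.

\begin{Theorem}\label{spin}
The irreducible $\H_{4h}^{\La_0}$-module labelled by $(3\ell+2,\,3\ell,\,\ell+2,\,\ell)$ is not canonical.
\end{Theorem}

\begin{proof}
Use the notation of Section~\ref{roots}, with $\mu$ chosen for $\La_0$ as in Lemma~\ref{extremal}. The vector
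$$v'=\Big(\prod_{j\in J}F_j^{(r_j+1)}\Big)F_i^{(a)}v_\mu$$
is extremal, since each exponent is maximal, and $h_i(v')=4$. All coordinates of $Pv_\mu=F_i^{(2)}v'$ equal $\frac12$, so its weight is $\La_0-w\delta$ for some $w$, where $\delta$ is the null root. The function $d$ of \ref{lie} vanishes on extremal weights, so
$$2w=d(\La_0-w\delta)=d_i\cdot2\cdot(4-2)=8.$$

Thus $v'$ has weight $\La_0-4\delta+2\al_i$. The restricted partition with this residue content is the bar-core $(3\ell+2,3\ell,\ell+1,\ell-1)$. It has an addable $i$-node in each row and no removable $i$-node. The operator $\tilde f_i^2$ adds the lowest two, giving the partition in the statement. The corresponding simple module $\tilde D$ has $\chi_{\tilde D}(F_i^{(2)}v')\neq0$. Now apply Proposition~\ref{bad} and Lemma~\ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem C]
The module in Theorem~\ref{spin} has residue content $4\delta$, which proves the first statement. For the second, take the degenerate case with $h=p\geq5$. By \cite[\S9]{BK}, the irreducible $\H_n^{\La_0}$-modules then correspond to the irreducible spin supermodules of $S_n$ in characteristic $p$, compatibly with induction.

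The columns of the reduced decomposition matrix are the characters of the projective indecomposables. In \cite{LT} they are regarded as vectors of $V(\La_0)$ at $q=1$, with $i$-induction acting as $F_i$ up to a scalar. So they are multiples of the classes $[P_D]$. The conjecture asserts that for $n<p^2$ these columns are rescaled canonical basis vectors. This would make every irreducible $\H_n^{\La_0}$-module canonical. As $4p<p^2$, it contradicts Theorem~\ref{spin}.
\end{proof}

\end{document}
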